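\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\epsilon}{\varepsilon}

\title{$SU(2)$-cyclic surgeries and a single holonomy perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

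\begin{abstract}
Sivek and Zentner proved that if a nontrivial knot in $S^3$ has infinitely many $SU(2)$-cyclic surgeries, then their slopes accumulate at a single point, which is a rational boundary slope of absolute value greater than $2$, and that the knot is prime and has instanton L-space surgeries. We give a short proof of their theorem. The main new step is a small holonomy perturbation along one curve, determined by one $SU(2)$-cyclic slope. It replaces the approximation of area-preserving isotopies by shearing maps.
\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{km-su2} showed that surgery on a nontrivial knot $K\subset S^3$ with slope in $[-2,2]$ always yields a manifold whose fundamental group has a representation into $SU(2)$ with non-cyclic image. For larger slopes this can fail, and then the slope and the surgery are called \emph{$SU(2)$-cyclic}, a term due to Lin \cite{lin}. It can even fail infinitely often, since the torus knot $T_{a,b}$ has a lens space surgery of slope $ab+\frac1n$ for each $n\neq 0$ \cite{moser}.

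Sivek and Zentner call a nontrivial knot with infinitely many $SU(2)$-cyclic slopes \emph{$SU(2)$-averse}. The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{sz}}]\label{thm:main}
Let $K$ be an $SU(2)$-averse knot. Its $SU(2)$-cyclic slopes have exactly one accumulation point $r(K)\in\RP^1$, called the limit slope, and the following hold.
\begin{enumerate}
\item The limit slope lies in $\Q$ and is a boundary slope of $K$.
\item $|r(K)|>2$.
\item If $r(K)>0$, then $S^3_s(K)$ is an instanton L-space for every rational $s\geq\lceil r(K)\rceil-1$. If $r(K)<0$, then the same is true for every rational $s\leq\lfloor r(K)\rfloor+1$.
\item $K$ is prime.
\end{enumerate}
\end{theorem}

Here a \emph{boundary slope} is the slope of the boundary curves of an essential surface in the knot exterior, and an \emph{instanton L-space} is a rational homology sphere $Y$ whose framed instanton homology $I^\#(Y)$ has rank $|H_1(Y;\Z)|$. The uniqueness and finiteness of $r(K)$ are proved in Theorem~\ref{thm:finite}. Statements (1)--(4) are Theorem~\ref{thm:rational}, Corollary~\ref{cor:two}, Theorem~\ref{thm:lspace}, and Theorem~\ref{thm:prime} respectively.

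Theorem~\ref{thm:main} is an input to later work of Baldwin and Sivek, who used it to show that $SU(2)$-averse knots are fibered \cite{bs-lspace} and that a version of the $A$-polynomial distinguishes torus knots from all other knots \cite{bs-torus}. The only earlier proof known to us is the original one, and we depart from it in three places.

\begin{itemize}
\item To show that $r(K)\neq\infty$, Sivek and Zentner move a curve in the pillowcase by an area-preserving isotopy. They then approximate this isotopy in the $C^1$ topology by compositions of shearing maps, strengthening a theorem of Zentner \cite{zentner}, and realize each shearing map by a holonomy perturbation. This occupies Section~4 and both appendices of \cite{sz}. We use one small perturbation along one curve, whose critical points solve two explicit equations in $SU(2)$.
\item They deduce that $r(K)$ is rational from the Tarski--Seidenberg principle, a theorem in transcendental number theory, and properties of Salem numbers, and then prove separately that it is a boundary slope. We get both facts at once by restricting the $A$-polynomial to a line.
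\item To find L-space surgeries, they use the theorem that the edge polynomials of the $A$-polynomial are products of cyclotomic polynomials, together with Dirichlet's theorem on primes in arithmetic progressions. We use the pigeonhole principle.
\end{itemize}

No result of \cite{sz} or \cite{zentner} is used below. Besides the foundations of instanton homology and the finiteness of the number of path components of a semi-algebraic set, we quote four theorems, stated as Theorems~\ref{thm:khi}, \ref{thm:ccgls}, \ref{thm:km}, and \ref{thm:bs}. All four predate \cite{sz} and are also used there. We do not reprove the other results of \cite{sz}, some of which are stronger than the intermediate statements needed here.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:lines} we show that for an $SU(2)$-averse knot, paths of irreducible representations project to straight lines in the pillowcase. This observation is from \cite[Section~3]{sz}.

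Section~\ref{sec:finite} shows that these lines are not vertical. As in \cite{sz}, which builds on \cite[Corollary~7.17]{km-excision}, we use instanton knot homology to find irreducible representations for which the meridian is nearly, but not exactly, traceless. This homology is defined on a closed manifold containing the knot exterior. That manifold contains a curve $b$ whose holonomy, for every flat connection, is a square root of the holonomy of the longitude. The new idea is to perturb along a curve in the direction $\mu^mb^{2n}$, where $\frac mn$ is an $SU(2)$-cyclic slope. The perturbation changes the trace of $\mu$ unless this curve has central holonomy, and the surgery hypothesis says that this exception occurs only for representations which are reducible on the knot group. Perturbations along a single curve go back to Floer \cite{braam-donaldson}. They were applied to zero-surgeries in \cite{km-su2,lin}, and small ones were used to study traceless representations by Hedden, Herald, and Kirk \cite{hhk}.

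In Section~\ref{sec:rational} we prove that $r(K)$ is a rational boundary slope, and in Section~\ref{sec:nearby} we construct $SU(2)$-cyclic slopes on either side of it. Sections~\ref{sec:lspace} and \ref{sec:sums} treat L-spaces and primeness. The use of the Newton polygon, the appeal to \cite{bs-stein}, and the argument for connected sums all follow \cite{sz}.

\section{Background}\label{sec:background}

We regard $SU(2)$ as the group of unit quaternions, so that $e^{i\alpha}$ stands for $\diag(e^{i\alpha},e^{-i\alpha})$ and the trace is twice the real part. A representation into $SU(2)$ is irreducible exactly when its image is not abelian.

Let $K$ be a knot with exterior $E$, group $G=\pi_1(E)$, meridian $\mu$, longitude $\lambda$, and Alexander polynomial $\Delta_K$. Define
\[ \cR(K)=\{\rho\colon G\to SU(2)\text{ irreducible}\mid \rho(\mu)=e^{i\alpha}\text{ for some }\alpha\in(0,\pi)\}. \]
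As $\mu$ normally generates $G$, every irreducible representation is conjugate to one in $\cR(K)$. As $\lambda$ commutes with $\mu$, each $\rho\in\cR(K)$ has $\rho(\lambda)=e^{i\beta}$ for some $\beta\in\R/2\pi\Z$. The continuous functions $\alpha$ and $\beta$ are the \emph{pillowcase coordinates} of $\rho$. Along a path in $\cR(K)$ we always lift $\beta$ continuously to $\R$.

We write rational slopes as $\frac mn$ in lowest terms with $n\geq1$. Reducible representations of $G$ factor through $H_1(E)=\Z$ and so have cyclic image. Therefore
\begin{equation}\label{eq:cyclic}
\tfrac mn\text{ is $SU(2)$-cyclic}\iff m\alpha+n\beta\notin2\pi\Z\text{ everywhere on }\cR(K).
\end{equation}
We let $\chi\colon G\to\{\pm1\}$ be the character with $\chi(\mu)=-1$; it satisfies $\chi(\lambda)=1$.

The next proposition is well known; compare \cite[Section~2]{sz}. We prove its last part by the classical commutator estimate used in proofs of Jordan's theorem.

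\begin{proposition}\label{prop:facts}
For any knot $K$:
\begin{enumerate}
\item $\cR(K)$ has finitely many path components;
\item the set $\alpha(\cR(K))$ is symmetric about $\frac\pi2$;
\item there is a $\delta>0$ such that $\alpha\geq\delta$ on $\cR(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A finite presentation of $G$ exhibits $\cR(K)$ as a semi-algebraic set, which gives (1) by \cite[Theorem~2.4.5 and Proposition~2.5.13]{bcr}. Multiplying $\rho$ by $\chi$ and conjugating by $j$ replaces $\alpha$ with $\pi-\alpha$, which gives (2).

For (3), take finitely many generators $x_a$ of $G$ which are conjugate to $\mu$. The elements $y_a=x_a\mu^{-1}$ normally generate $G'=[G,G]$, and $G'=[G,G']$ because $G/G'$ is cyclic. Fix an expression for each $y_a$ as a product of commutators $[g,h]^{\pm1}$, in which $g$ is a word in the generators and $h$ is a product of conjugates of the various $y_{a'}^{\pm1}$. The function $|u-1|$ on $SU(2)$ is subadditive under products and invariant under conjugation and inversion, and
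\[ |[u,v]-1|=|(u-1)(v-1)-(v-1)(u-1)|\leq2|u-1|\,|v-1|. \]
Since $|\rho(x_a)-1|\leq\alpha$, the number $d=\max_a|\rho(y_a)-1|$ satisfies $d\leq C\alpha d$ for a constant $C>0$ independent of $\rho$. If $\rho$ is irreducible then $d>0$, and so $\alpha\geq1/C$.
\end{proof}

\section{Lines in the pillowcase}\label{sec:lines}

In this section we show that each accumulation point of the $SU(2)$-cyclic slopes imposes a linear condition on paths of irreducible representations.

\begin{proposition}\label{prop:lines}
Let $u/v\in\RP^1$ be an accumulation point of the $SU(2)$-cyclic slopes of $K$, where $(u,v)\in\R^2\ssm\{0\}$. Then $u\alpha+v\beta$ is constant along every path in $\cR(K)$.
\end{proposition}

\begin{proof}
Let $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ be the coordinates of two points on the path. If $\frac mn$ is $SU(2)$-cyclic, then by \eqref{eq:cyclic} the function $m\alpha+n\beta$ stays in one component of $\R\ssm2\pi\Z$, so
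\[ |m(\alpha_1-\alpha_0)+n(\beta_1-\beta_0)|<2\pi. \]
Divide by $\sqrt{m^2+n^2}$ and let $\frac mn$ run through distinct $SU(2)$-cyclic slopes tending to $u/v$. In the limit we obtain $u(\alpha_1-\alpha_0)+v(\beta_1-\beta_0)=0$.
\end{proof}

\section{Finiteness of the limit slope}\label{sec:finite}

Our goal in this section is the following result. It is the special case of \cite[Theorem~4.1]{sz} on which Theorem~\ref{thm:main} depends.

\begin{theorem}\label{thm:interval}
Let $K$ be a nontrivial knot with an $SU(2)$-cyclic slope $\frac mn\in\Q$. Then $\alpha(\cR(K))$ contains $(\frac\pi2,\frac\pi2+\eta)$ for some $\eta>0$.
\end{theorem}

We first record what this says about limit slopes.

\begin{theorem}\label{thm:finite}
If $K$ is $SU(2)$-averse, then its $SU(2)$-cyclic slopes have a unique accumulation point $r=r(K)$ in $\RP^1$, and $r\neq\infty$. The function $r\alpha+\beta$ is constant along every path in $\cR(K)$, and there is a path along which $\alpha$ is not constant.
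\end{theorem}

\begin{proof}
By Theorem~\ref{thm:interval} and Proposition~\ref{prop:facts}(1), some path in $\cR(K)$ has endpoints $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ with $\alpha_0\neq\alpha_1$. An accumulation point exists because $\RP^1$ is compact. Proposition~\ref{prop:lines} shows that it must equal $-\frac{\beta_1-\beta_0}{\alpha_1-\alpha_0}$, and then gives the claim about $r\alpha+\beta$.
\end{proof}

\subsection{Instanton knot homology}
Let $F$ be a torus with an open disk removed, and let $b\subset F$ be a nonseparating simple closed curve. Following \cite[Section~7]{km-excision}, form the closed manifold
\[ Y=E\cup(F\times S^1) \]
by matching $\mu$ with the $S^1$ factor and $\lambda$ with $\partial F$. Let $w\to Y$ be the line bundle dual to $b$. It has odd degree on a torus in $F\times S^1$, so the instanton homology $I_*(Y)_w$ is defined. We use complex coefficients and the determinant-$1$ gauge group.

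\begin{theorem}[{\cite[Proposition~7.16 and the proof of Corollary~7.17]{km-excision}}]\label{thm:khi}
If $K$ is nontrivial, then $\dim I_*(Y)_w=2\dim\KHI(K)>2$.
\end{theorem}

Given a holonomy perturbation $\Phi$ of the Chern--Simons functional, let $X_\epsilon$ be the set of critical points of $\CS+\epsilon\Phi$ modulo gauge. Thus $X_0$ consists of the flat connections. We need three standard facts from the construction of $I_*(Y)_w$; see \cite[Sections~5.5--5.6]{donaldson} or \cite[Section~3]{km-yaft}.
\begin{enumerate}
\item[(F1)] (Compactness.) A sequence of points $A_\epsilon\in X_\epsilon$ with $\epsilon\to0$ has a subsequence which converges to a point of $X_0$.
\item[(F2)] (Implicit function theorem.) Suppose $A\in X_0$ is nondegenerate, meaning that $H^1(Y;\ad A)=0$. Then $A$ has an open neighborhood which, for all small $\epsilon$, contains exactly one point of $X_\epsilon$, and that point is nondegenerate.
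\item[(F3)] If $\epsilon$ is small and all points of $X_\epsilon$ are nondegenerate, then $\dim I_*(Y)_w\leq\#X_\epsilon$. (The further perturbation needed to define the differential can be chosen so as not to change the critical points \cite[Proposition~3.18]{km-yaft}.)
\end{enumerate}

\subsection{The perturbation}
Fix the $SU(2)$-cyclic slope $\frac mn$, and define coprime integers $k$ and $l\geq1$ by
\begin{equation}\label{eq:kl}
(k,l)=\begin{cases}(m,2n)&\text{if $m$ is odd,}\\(m/2,n)&\text{if $m$ is even.}\end{cases}
\end{equation}
Let $T$ be the torus $b\times S^1$, and choose a collar $T\times[0,3]$ in the interior of $F\times S^1$. The manifold $W=Y\ssm(T\times(0,3))$ is the union of $E$ with the product of a pair of pants and a circle. With a suitable orientation of $b$, we therefore have
\begin{equation}\label{eq:W}
\pi_1(W)=\langle G,b_0,b_1\mid[\mu,b_0]=[\mu,b_1]=1,\ \lambda=b_0b_1^{-1}\rangle,
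\end{equation}
where $b_0$ and $b_1$ are the copies of $b$ in $T\times\{0\}$ and $T\times\{3\}$.

Trivialize $w$ away from the curve $\omega=b\times\{2\}$. Let $\gamma\subset T\times\{1\}$ be a simple closed curve in the class $\mu^kb^l$, framed by this torus, and let $N\cong S^1\times D^2$ be a thin tubular neighborhood of $\gamma$. We take $\Phi(A)$ to be the real part of the holonomy of $A$ along $S^1\times\{z\}$, averaged over $z\in D^2$ against a bump form.

The critical points of such a perturbation were determined by Floer; see \cite[Lemma~5]{braam-donaldson} or \cite[Section~2]{km-su2}. Restriction identifies $X_\epsilon$ with the gauge equivalence classes of flat connections on $Y\ssm N$ whose holonomies $h$ and $\nu$ along the longitude and meridian of $N$ are simultaneously conjugate to $e^{i\varphi}$ and $e^{i\epsilon\sin\varphi}$ for some $\varphi$. Equivalently,
\begin{equation}\label{eq:floer}
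\nu=\exp(\epsilon\im h),
\end{equation}
where $\im h=h-\re h$. We absorb into $\Phi$ any nonzero constant arising from conventions, including the orientation of the meridian. As usual, we account for $w$ by viewing these as flat $SU(2)$ connections on $Y\ssm(N\cup\omega)$ with holonomy $-1$ along a meridian of $\omega$.

\begin{lemma}\label{lem:equations}
Holonomy identifies $X_\epsilon$ with the set of conjugacy classes of pairs $(\rho,g)$, where $\rho\colon\pi_1(W)\to SU(2)$ and $g\in SU(2)$ satisfy
\begin{equation}\label{eq:critical}
\rho(\mu)=-g\,\rho(\mu)\nu^{l}\,g^{-1},\qquad\rho(b_1)=g\,\rho(b_0)\nu^{-k}\,g^{-1}
\end{equation}
with $\nu=\exp\big(\epsilon\im\rho(\mu^kb_0^l)\big)$.
\end{lemma}

\begin{proof}
Let $V=(T\times[0,3])\ssm(N\cup\omega)$. Its fundamental group is generated by $\mu$, $b_0$, and one meridian each of $N$ and $\omega$, based so that the longitude of $N$ is $\mu^kb_0^l$. These four elements form a basis of $H_1(V)$. By \eqref{eq:floer}, the meridian of $N$ has holonomy $\nu$. This commutes with everything that commutes with $\rho(\mu^kb_0^l)$, and in particular with $\rho(\mu)$ and $\rho(b_0)$. So the holonomy on $V$ is abelian, and each flat connection on $T\times\{0\}$ has a unique extension to $V$ of the required kind, up to gauge.

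For a curve $c\subset T$, the annulus $c\times[0,3]$ shows that in $H_1(V)$ the curves $c\times\{3\}$ and $c\times\{0\}$ differ by $c\cdot\gamma$ meridians of $N$ and $c\cdot b$ meridians of $\omega$. Orienting $T$ so that $\mu\cdot b=1$, we find that the extension has holonomies $-\rho(\mu)\nu^l$ and $\rho(b_0)\nu^{-k}$ along $\mu$ and $b$ in $T\times\{3\}$. To glue it back to $W$ along this torus is to choose an element $g$ conjugating these holonomies to $\rho(\mu)$ and $\rho(b_1)$.
\end{proof}

Suppose that $\nu=1$, as happens when $\epsilon=0$. Then $\rho(\mu)$ and $g$ anticommute, so the class of $(\rho,g)$ has a unique representative with $\rho(\mu)=i$ and $g=j$. By \eqref{eq:W} we have $\rho(b_0)=e^{i\theta}$ for some $\theta$, and \eqref{eq:critical} gives $\rho(b_1)=e^{-i\theta}$. Hence
\begin{equation}\label{eq:flat}
\nu=1\quad\Longrightarrow\quad\re\rho(\mu)=0\ \text{ and }\ \rho(\lambda)=\rho(b_0)^2.
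\end{equation}

The next fact underlies \cite[Corollary~7.17]{km-excision}. We include a proof.

\begin{lemma}\label{lem:abelian}
There are exactly two points $A_\pm\in X_0$ for which $\rho|_G$ is reducible, and both are nondegenerate.
\end{lemma}

\begin{proof}
Normalize so that $\rho(\mu)=i$ and $g=j$. A reducible $\rho|_G$ is determined by $\rho(\mu)$ and has $\rho(\lambda)=1$. Thus there are two solutions, given by $\rho(b_0)=\rho(b_1)=\pm1$.

Their holonomy lies in the group generated by $i$ and $j$, so $\ad A_\pm$ is a sum of three nontrivial real local systems $\xi$ of rank one. If $\mu$ acts on $\xi$ by $-1$, then $F\times S^1$ and $\partial E$ are $\xi$-acyclic. In this case $H^1(Y;\xi)\cong H^1(E;\xi)$, which vanishes because $\Delta_K(-1)\neq0$. If $\mu$ acts trivially, then $\xi$ is trivial on $E$. Since $E$ is a homology solid torus, the Mayer--Vietoris sequence shows that replacing $E$ by a solid torus with meridian $\lambda$ does not change $H^1(Y;\xi)$. This turns $Y$ into the $3$-torus, on which every nontrivial local system of rank one is acyclic.
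\end{proof}

The choice \eqref{eq:kl} was made for the sake of the following lemma.

\begin{lemma}\label{lem:key}
Let $0<\epsilon<\pi/l$, and let $(\rho,g)\in X_\epsilon$. If $\re\rho(\mu)=0$, then $\rho|_G$ is reducible.
\end{lemma}

\begin{proof}
Conjugate so that $\rho(\mu)=i$. Then $\rho(\mu^kb_0^l)=e^{i\varphi}$ for some $\varphi$, and $\nu=e^{i\epsilon\sin\varphi}$. The real part of the first equation in \eqref{eq:critical} reads
\[ 0=\sin(l\epsilon\sin\varphi), \]
which forces $\sin\varphi=0$. Thus $\rho(\mu^kb_0^l)=\pm1$ and $\nu=1$, and \eqref{eq:flat} gives
\[ \rho(\mu^m\lambda^n)=\rho(\mu^mb_0^{2n}). \]
By \eqref{eq:kl}, the right side is $(\pm1)^2=1$ if $m$ is even, and $\pm1$ if $m$ is odd. In the second case $\chi(\mu^m\lambda^n)=-1$. So in both cases one of $\rho|_G$ and $\chi\cdot\rho|_G$ factors through $\pi_1(S^3_{m/n}(K))$, and hence has cyclic image. As $\chi$ is central, $\rho|_G$ is reducible.
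\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Lemma~\ref{lem:abelian}, we may choose neighborhoods $U_\pm$ of $A_\pm$ as in (F2). For every small $\epsilon>0$ there is a point $(\rho_\epsilon,g_\epsilon)\in X_\epsilon$ outside $U_+\cup U_-$, since otherwise (F3) would contradict Theorem~\ref{thm:khi}. By (F1), along some sequence $\epsilon\to0$ these points converge to a point $(\rho_0,g_0)\in X_0\ssm\{A_\pm\}$. Then $\rho_0|_G$ is irreducible by Lemma~\ref{lem:abelian}, and $\re\rho_0(\mu)=0$ by \eqref{eq:flat}.

Irreducibility is an open condition, so $\rho_\epsilon|_G$ is irreducible far enough along this sequence. The numbers $\re\rho_\epsilon(\mu)$ tend to zero, and by Lemma~\ref{lem:key} they are eventually nonzero. Hence $\frac\pi2$ is an accumulation point of $\alpha(\cR(K))$. By Proposition~\ref{prop:facts} this set is a finite union of points and intervals and is symmetric about $\frac\pi2$, so it contains an interval $(\frac\pi2,\frac\pi2+\eta)$.
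\end{proof}

\section{Rationality and the $A$-polynomial}\label{sec:rational}

In this section we identify $r(K)$ with the slope of a side of the Newton polygon of the $A$-polynomial, from which we do not remove the factor $L-1$. We use the following properties of this polynomial. The first comes from its definition in \cite[Section~2]{ccgls} (see also \cite[Lemma~2.1]{dg}), and the second is \cite[Theorem~3.4]{ccgls}.

\begin{theorem}[Cooper--Culler--Gillet--Long--Shalen]\label{thm:ccgls}
For every knot $K$ there is a nonzero polynomial $A_K(M,L)=\sum c_{x,y}M^xL^y$ with the following properties.
\begin{enumerate}
\item It vanishes at all but finitely many of the pairs $(M,L)$ for which some representation $G\to SL_2(\C)$ sends $\mu$ to $\diag(M,M^{-1})$ and $\lambda$ to $\diag(L,L^{-1})$.
\item If distinct points $(x,y)$ and $(x',y')$ of $S=\{(x,y)\mid c_{x,y}\neq0\}$ lie on a common side of the convex hull of $S$, then $\frac{x-x'}{y-y'}$ is a boundary slope of $K$.
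\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rational}
The limit slope $r$ of an $SU(2)$-averse knot $K$ is rational, and it is a boundary slope of $K$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:finite} provides a path in $\cR(K)$ along which $\alpha$ covers an open interval and $\beta=c-r\alpha$ for a constant $c$. By Theorem~\ref{thm:ccgls}(1) and continuity,
\[ 0=A_K\big(e^{i\alpha},e^{i(c-r\alpha)}\big)=\sum_{(x,y)\in S}c_{x,y}\,e^{icy}\,e^{i(x-ry)\alpha} \]
throughout this interval. Exponentials with distinct frequencies are linearly independent on any open interval, so every value of $x-ry$ on $S$ is taken at least twice. In particular, the maximum is attained at two distinct points $(x,y)$ and $(x',y')$. These lie on a common side of the convex hull of $S$. From $x-x'=r(y-y')$ we get $y\neq y'$ and $r=\frac{x-x'}{y-y'}\in\Q$, and Theorem~\ref{thm:ccgls}(2) finishes the proof.
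\end{proof}

\begin{corollary}\label{cor:values}
Let $K$ be $SU(2)$-averse with $r(K)=\frac pq$. Then
\[ Z=\{\rho(\mu^p\lambda^q)\mid\rho\in\cR(K)\} \]
is a finite subset of $U(1)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:finite}, the function $\rho(\mu^p\lambda^q)=e^{i(p\alpha+q\beta)}$ is constant on each of the finitely many path components of $\cR(K)$.
\end{proof}

\section{$SU(2)$-cyclic surgeries near the limit slope}\label{sec:nearby}

We now find $SU(2)$-cyclic slopes on both sides of $r(K)$, with some control over their numerators. Because $\alpha$ is bounded away from zero, we do not need to know that any element of $Z$ is a root of unity.

\begin{theorem}\label{thm:nearby}
Let $K$ be $SU(2)$-averse with $r(K)=\frac pq$. Every integer $D\geq1$ has a positive multiple $d$ such that the two fractions
\[ \frac{dp\pm1}{dq}=r(K)\pm\frac1{dq} \]
are in lowest terms and are $SU(2)$-cyclic slopes of $K$.
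\end{theorem}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:facts} and $Z$ from Corollary~\ref{cor:values}. Apply the pigeonhole principle to the powers of the element $(z^{Dq})_{z\in Z}$ of the compact group $U(1)^Z$. This gives a positive multiple $d$ of $Dq$ such that for every $z\in Z$ we have $z^d=e^{i\theta}$ with $|\theta|<\delta$. For $\rho\in\cR(K)$ and $z=\rho(\mu^p\lambda^q)$, it follows that
\[ \rho(\mu^{dp\pm1}\lambda^{dq})=z^de^{\pm i\alpha}=e^{i(\theta\pm\alpha)}\neq1, \]
because $|\theta|<\delta\leq\alpha<\pi$. Every prime factor of $dq$ divides $d$, so $dp\pm1$ is coprime to $dq$. Both slopes are therefore $SU(2)$-cyclic by \eqref{eq:cyclic}.
\end{proof}

We combine this with the theorem mentioned at the start of the paper.

\begin{theorem}[{\cite[Theorem~1]{km-su2}}]\label{thm:km}
A nontrivial knot has no $SU(2)$-cyclic slope in $[-2,2]$.
\end{theorem}

\begin{corollary}\label{cor:two}
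If $K$ is $SU(2)$-averse, then $|r(K)|>2$.
\end{corollary}

\begin{proof}
Otherwise one of the two slopes in Theorem~\ref{thm:nearby} would lie in $[-2,2]$.
\end{proof}

\section{Instanton L-space surgeries}\label{sec:lspace}

We pass from $SU(2)$-cyclic surgeries to instanton L-spaces using two results of Baldwin and Sivek.

\begin{theorem}[{\cite[Corollary~4.8 and Theorem~4.20]{bs-stein}}]\label{thm:bs}
Let $K$ be a nontrivial knot, and let $\frac mn>0$.
\begin{enumerate}
\item If $\frac mn$ is $SU(2)$-cyclic and no $m$th root of unity is a zero of $\Delta_K(t^2)$, then $S^3_{m/n}(K)$ is an instanton L-space.
\item If $S^3_{m/n}(K)$ is an instanton L-space, then so is $S^3_s(K)$ for every rational $s\geq\lfloor\frac mn\rfloor$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lspace}
Let $K$ be $SU(2)$-averse with limit slope $r$, and let $s\in\Q$. If $r>0$ and $s\geq\lceil r\rceil-1$, or if $r<0$ and $s\leq\lfloor r\rfloor+1$, then $S^3_s(K)$ is an instanton L-space.
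\end{theorem}

\begin{proof}
Mirroring $K$ negates all slopes and reverses the orientations of the surgeries, which does not affect the rank of $I^\#$. We may therefore assume that $r=\frac pq$ is positive, and hence greater than $2$.

Let $D\geq1$ be a common multiple of the orders of those zeros of $\Delta_K(t^2)$ which are roots of unity. Theorem~\ref{thm:nearby} gives an $SU(2)$-cyclic slope $\frac mn=\frac{dp-1}{dq}$ with $1<\frac mn<r$ and with $m$ coprime to $D$. A zero $\zeta$ of $\Delta_K(t^2)$ with $\zeta^m=1$ would also satisfy $\zeta^D=1$, so it would equal $1$, whereas $\Delta_K(1)=\pm1$. By Theorem~\ref{thm:bs}, $S^3_s(K)$ is an instanton L-space for all rational $s\geq\lfloor\frac mn\rfloor$. Finally, $\frac mn<r$ implies that $\lfloor\frac mn\rfloor\leq\lceil r\rceil-1$.
\end{proof}

\section{Connected sums}\label{sec:sums}

The following result completes the proof of Theorem~\ref{thm:main}.

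\begin{theorem}\label{thm:prime}
Every $SU(2)$-averse knot is prime.
\end{theorem}

\begin{proof}
Suppose that $K=K_1\#K_2$ is $SU(2)$-averse with both summands nontrivial, and write $r(K)=\frac pq$. The group of $K$ is the free product of the groups of $K_1$ and $K_2$ amalgamated along their meridians, and its longitude is the product of their longitudes. So representations of the two groups which agree on the meridian combine to give a representation of $G$, and their $\beta$-coordinates add.

Combining an element of $\cR(K_1)$ or $\cR(K_2)$ with the abelian representation of the other group gives an element of $\cR(K)$ with the same coordinates. By \eqref{eq:cyclic}, every $SU(2)$-cyclic slope of $K$ is thus one for both summands, and Theorem~\ref{thm:interval} applies to them. Consequently, for every $\alpha$ in some interval $(\frac\pi2,\frac\pi2+\eta)$, there are elements of $\cR(K_1)$ and $\cR(K_2)$ with coordinates $(\alpha,\beta_1)$ and $(\alpha,\beta_2)$. These yield elements of $\cR(K)$ with coordinates
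\[ (\alpha,\beta_1),\qquad(\alpha,\beta_2),\qquad(\alpha,\beta_1+\beta_2). \]
Their values $z_1,z_2,z_3$ on $\mu^p\lambda^q$ lie in the finite set $Z$ of Corollary~\ref{cor:values}, and $z_1z_2z_3^{-1}=e^{ip\alpha}$. So $e^{ip\alpha}$ takes only finitely many values on an interval. This forces $p=0$, contradicting Corollary~\ref{cor:two}.
\end{proof}

\end{document}
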